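\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\Sk}{\vec{S}_k}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof of the duality theorem for directed path-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erde showed that diblockages are exactly the obstructions to directed path-decompositions of prescribed width and adhesion. We give a short, self-contained proof of this theorem. The diblockage consists of the separations that can be reached by a certain kind of walk, and the decomposition is obtained by taking successive joins along a walk of least total order. The one step needing an argument is an uncrossing of two consecutive separations, adapted from Bienstock and Seymour's work on graph searching.
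\end{abstract}

\section{Introduction}
Given a finite digraph $G=(V,E)$, a \emph{directed path-decomposition} of $G$ is a sequence $V_1,\ldots,V_n$ of subsets of $V$, its \emph{bags}, with the following properties:
\begin{itemize}
\item every vertex lies in some bag;
\item $V_h\cap V_j\subseteq V_i$ whenever $h\le i\le j$;
\item for each $(x,y)\in E$ there are $i\le j$ with $x\in V_i$ and $y\in V_j$.
\end{itemize}
Its \emph{width} is $\max_i|V_i|-1$, and it has \emph{adhesion $<k$} if $|V_i\cap V_{i+1}|<k$ for all $i<n$. The least width of such a decomposition is the \emph{directed path-width} of $G$. If every edge of an undirected graph is replaced by two opposite edges, this parameter becomes the usual path-width.

For undirected graphs, Bienstock, Robertson, Seymour and Thomas \cite{BRST91} found a certificate for large path-width. It is called a \emph{blockage}, and amounts to a coherent choice of a small side for each separation of low order.

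\begin{theorem}[Bienstock, Robertson, Seymour and Thomas]
The path-width of a graph is at least $k$ precisely when the graph has a blockage of order $k$.
\end{theorem}

Bar\'at \cite{B06} proposed a directed version of blockages and proved one direction of the corresponding statement. An exact duality was obtained by Erde \cite[Theorem 4]{E20} in terms of \emph{diblockages}, which are defined in Section \ref{s:blo}.

\begin{theorem}[Erde]\label{t:main}
Let $k\ge1$. A digraph has a diblockage of order at least $k$ if and only if its directed path-width is at least $k-1$.
\end{theorem}

Erde deduces this from a more general result \cite[Theorem 12]{E20}, in which the width and the adhesion are bounded independently. His proof follows the method of Diestel and Oum \cite{DO19,DO21}. It strengthens the statement to one about partial orientations of the separations, and proceeds by induction on the number of separations not yet oriented. The induction step produces two partial decompositions, which are `shifted' onto a common separation and glued together. Two further lemmas control the adhesion and the bags under shifting.

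We prove the general result, Theorem \ref{t:diblock} below, without shifting, gluing or induction on partial orientations. The starting point is that the size of the bag between two nested separations $(A,B)\le(C,D)$ can be written as
\[
|A\cap B|+|C\setminus A|,
\]
and that this expression is still useful when the separations are not nested. We use it to define walks, which may move in any direction through the separations of low order. If no walk leads from one end of the digraph to the other, then the reachable separations form a diblockage, directly from the definition. If there is such a walk, then one pass along a cheapest one turns it into a decomposition.

This last step adapts the `crusade' argument of Bienstock and Seymour \cite{BS91}, who make a sequence of edge sets increasing by minimising the sum of their boundary sizes and applying submodularity to consecutive terms. Bar\'at \cite{B06} carried that argument over to search games on digraphs, and Hunter \cite{H06} removed a loss of one searcher from his result. The plan of first proving a duality for a relaxed structure, and then straightening that structure, is also known; see \cite{FT03,AMNT09,LMT10}. What we add is the observation that, with the expression above, the argument applies directly to directed separations, respects both bounds at once, and has exactly the diblockages as its obstructions. None of these earlier results is assumed in the proof.

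In Section \ref{s:path} we describe decompositions by separations and prove the uncrossing lemma. In Section \ref{s:blo} we define diblockages and prove Theorems \ref{t:diblock} and \ref{t:main}.

\section{Directed path-decompositions}\label{s:path}
Throughout, $G=(V,E)$ is a finite digraph and $\omega\ge k\ge1$ are integers. We begin with the definitions and two routine facts, which can also be found in \cite{E20}.

A \emph{separation} is a pair $s=(A,B)$ with $A\cup B=V$ such that no edge goes from $B\setminus A$ to $A\setminus B$. In other words, each edge $(x,y)$ has $x\in A$ or $y\in B$. We call $A$ the \emph{first side} of $s$ and $|s|:=|A\cap B|$ its \emph{order}, and we denote the set of separations of order $<k$ by $\Sk$. For separations $s=(A,B)$ and $t=(C,D)$ we write $s\le t$ if $A\subseteq C$ and $B\supseteq D$, and we put
\[
s\wedge t:=(A\cap C,B\cup D),\qquad s\vee t:=(A\cup C,B\cap D).
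\]

\begin{lemma}\label{l:mod}
If $s$ and $t$ are separations, then $s\wedge t$ and $s\vee t$ are separations, and
\[
|s\wedge t|+|s\vee t|=|s|+|t|.
\]
\end{lemma}
\begin{proof}
Let $x,y\in V$ with $x=y$ or $(x,y)\in E$. If $y\notin B\cup D$ then $x\in A\cap C$, and if $x\notin A\cup C$ then $y\in B\cap D$. So both pairs are separations. The equality holds because every separation $(X,Y)$ has order $|X|+|Y|-|V|$.
\end{proof}

An \emph{$\Sk$-path} is a sequence $s_1\le\cdots\le s_m$ of separations $s_i=(A_i,B_i)\in\Sk$, where $m\ge1$.\footnote{In \cite{E20} these separations label the edges of a path. A path without edges has the single bag $V$, and can be replaced by the one-term sequence $(\emptyset,V)$, which has the same width.} Its \emph{bags} are
\[
A_1,\quad B_1\cap A_2,\quad\ldots,\quad B_{m-1}\cap A_m,\quad B_m,
\]
and its \emph{width} is one less than the largest size of a bag.

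\begin{lemma}\label{l:translate}
The digraph $G$ has an $\Sk$-path of width $w$ if and only if it has a directed path-decomposition of width $w$ and adhesion $<k$.
\end{lemma}
\begin{proof}
Given such a decomposition $V_1,\ldots,V_n$, we may assume that $n\ge2$ by appending an empty bag. For $1\le i<n$ the pairs $(V_1\cup\cdots\cup V_i,\,V_{i+1}\cup\cdots\cup V_n)$ form an increasing sequence of separations. By the second property of a decomposition, their orders are $|V_i\cap V_{i+1}|<k$ and the bags of this sequence are $V_1,\ldots,V_n$.

Given an $\Sk$-path as above, put $(A_0,B_0)=(\emptyset,V)$ and $(A_{m+1},B_{m+1})=(V,\emptyset)$, so that its bags are $V_i=B_{i-1}\cap A_i$ for $1\le i\le m+1$. For $v\in V$ let $a(v)$ be the first $i$ with $v\in A_i$, and $b(v)$ the first $i$ with $v\notin B_i$. Then $1\le a(v)\le b(v)\le m+1$, and $v\in V_i$ exactly when $a(v)\le i\le b(v)$. This gives the first two properties. If $(x,y)\in E$, then $y\notin B_{b(y)}$ forces $x\in A_{b(y)}$, so $a(x)\le b(y)$, which gives the third. Finally, $V_i\cap V_{i+1}=A_i\cap B_i$ has size $<k$.
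\end{proof}

\subsection{Uncrossing a walk}
For any two separations $s=(A,B)$ and $t=(C,D)$, define the \emph{cost} of the step from $s$ to $t$ by
\[
c(s,t):=|s|+|C\setminus A|.
\]
If $s\le t$, then $B\cap C$ is the disjoint union of $A\cap B$ and $C\setminus A$. If $t\le s$, then $C\setminus A$ is empty. Thus
\begin{equation}\label{e:cost}
c(s,t)=|B\cap C|\ \text{ if } s\le t,\qquad\qquad c(s,t)=|s|\ \text{ if } t\le s.
\end{equation}

A \emph{walk} is a sequence $s_1,\ldots,s_m$ in $\Sk$, with $m\ge1$, such that $c(s_i,s_{i+1})<\omega$ for all $i<m$. It goes \emph{from $\cc{L}$ to $\cc{U}$} if $s_1\in\cc{L}$ and $s_m\in\cc{U}$, and it is \emph{increasing} if $s_1\le\cdots\le s_m$. The terms \emph{down-closed} and \emph{up-closed} will refer to the partially ordered set $(\Sk,\le)$.

\begin{lemma}\label{l:uncross}
Let $\cc{L}\subseteq\Sk$ be down-closed and let $\cc{U}\subseteq\Sk$ be up-closed. If there is a walk from $\cc{L}$ to $\cc{U}$, then there is an increasing one.
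\end{lemma}
\begin{proof}
Call a walk $s_1,\ldots,s_m$ from $\cc{L}$ to $\cc{U}$ \emph{cheapest} if it minimises the total order $\sum_i|s_i|$ among all such walks. We show that, for any $i<m$, replacing $s_{i+1}$ by $s_i\vee s_{i+1}$ in a cheapest walk gives another cheapest walk. Doing this for $i=1,\ldots,m-1$ in turn then produces an increasing walk.

Write $s=s_i=(A,B)$ and $t=s_{i+1}=(C,D)$. Suppose that $|s\wedge t|<|s|$, and replace $s$ by $s\wedge t\in\Sk$. The step into this term, if there is one, costs no more than before, since $A\cap C\subseteq A$. The step out of it costs less, since $C\setminus(A\cap C)=C\setminus A$ and the order has dropped. As $\cc{L}$ is down-closed, the sequence still starts in $\cc{L}$. So we have a walk from $\cc{L}$ to $\cc{U}$ of smaller total order, a contradiction.

Hence $|s\wedge t|\ge|s|$, and so $|s\vee t|\le|t|$ by Lemma \ref{l:mod}. Now replace $t$ by $s\vee t\in\Sk$. The step into this term costs the same as before, since $(A\cup C)\setminus A=C\setminus A$. The step out of it, if there is one, costs no more, since $A\cup C\supseteq C$ and the order has not grown. As $\cc{U}$ is up-closed, the sequence still ends in $\cc{U}$. So we have a walk from $\cc{L}$ to $\cc{U}$ whose total order has not grown, as required.
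\end{proof}

\section{$\omega$-Diblockages}\label{s:blo}
Following \cite{E20}, let
\[
\cc{P}_\omega^+:=\{(A,B)\in\Sk : |A|<\omega\},\qquad
\cc{P}_\omega^-:=\{(A,B)\in\Sk : |B|<\omega\}.
\]
The first of these sets is down-closed and the second is up-closed. An \emph{$\omega$-diblockage} of $\Sk$ is a pair $(\cc{O}^+,\cc{O}^-)$ of disjoint sets with union $\Sk$ such that:
\begin{itemize}
\item[(B1)] $\cc{P}_\omega^+\subseteq\cc{O}^+$ and $\cc{P}_\omega^-\subseteq\cc{O}^-$;
\item[(B2)] $\cc{O}^+$ is down-closed and $\cc{O}^-$ is up-closed;
\item[(B3)] $|B\cap C|\ge\omega$ whenever $(A,B)\in\cc{O}^+$, $(C,D)\in\cc{O}^-$ and $(A,B)\le(C,D)$.
\end{itemize}
Condition (B2) is called \emph{consistency} in \cite{E20}. A \emph{diblockage of order $k$} is a $k$-diblockage of $\Sk$.

We can now prove the general form of the duality. Erde's statement also assumes that $|V|\ge k$, which we do not need.

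\begin{theorem}[Erde]\label{t:diblock}
For every finite digraph $G$ and all integers $\omega\ge k\ge1$, exactly one of the following exists:
\begin{itemize}
\item an $\Sk$-path of width $<\omega-1$;
\item an $\omega$-diblockage of $\Sk$.
\end{itemize}
\end{theorem}
\begin{proof}
By \eqref{e:cost}, the $\Sk$-paths of width $<\omega-1$ are precisely the increasing walks from $\cc{P}_\omega^+$ to $\cc{P}_\omega^-$.

Suppose first that there are both such a walk and an $\omega$-diblockage. By (B1) the walk starts in $\cc{O}^+$ and ends in $\cc{O}^-$, so it has a step from some $(A,B)\in\cc{O}^+$ to some $(C,D)\in\cc{O}^-$. Then $(A,B)\le(C,D)$ and $|B\cap C|<\omega$, contrary to (B3).

Suppose now that there is no such walk. By Lemma \ref{l:uncross} there is no walk at all from $\cc{P}_\omega^+$ to $\cc{P}_\omega^-$. Let $\cc{O}^+$ be the set of last terms of walks starting in $\cc{P}_\omega^+$, and let $\cc{O}^-:=\Sk\setminus\cc{O}^+$. Then (B1) holds. Since no walk ending in $\cc{O}^+$ can be extended by a step into $\cc{O}^-$, we have
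\begin{equation}\label{e:cut}
c(s,t)\ge\omega\quad\text{for all } s\in\cc{O}^+\text{ and } t\in\cc{O}^-.
\end{equation}
We apply \eqref{e:cost} to such $s$ and $t$. We cannot have $t\le s$, for then $c(s,t)=|s|<k\le\omega$, and so (B2) holds. For $s\le t$, the inequality in \eqref{e:cut} is (B3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
A decomposition of width $<k-1$ automatically has adhesion $<k$. So by Lemma \ref{l:translate}, and Theorem \ref{t:diblock} with $\omega=k$, the directed path-width is at least $k-1$ if and only if there is a diblockage of order $k$. By the same equivalence, a diblockage of order $k'\ge k$ forces directed path-width at least $k'-1\ge k-1$.
\end{proof}

We end with two remarks. First, the stronger statement used as the induction hypothesis in \cite{E20} comes at no extra cost. There one prescribes a down-closed set $\cc{P}^+$ and an up-closed set $\cc{P}^-$, and asks for either an $\omega$-diblockage with $\cc{P}^\pm\subseteq\cc{O}^\pm$ or an increasing walk from $\cc{P}^+\cup\cc{P}_\omega^+$ to $\cc{P}^-\cup\cc{P}_\omega^-$. The proof of Theorem \ref{t:diblock} applies unchanged with these two unions in place of $\cc{P}_\omega^+$ and $\cc{P}_\omega^-$.

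Secondly, every $\omega$-diblockage satisfies \eqref{e:cut}. Otherwise Lemma \ref{l:uncross} would give an increasing walk from $\cc{O}^+$ to $\cc{O}^-$, and one of its steps would violate (B3). So the single condition \eqref{e:cut} can replace (B2) and (B3) in the definition, and the set $\cc{O}^+$ constructed above is contained in the corresponding set of every $\omega$-diblockage.

\end{document}
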